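\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\begin{frontmatter}
\title{{\bf Matrix product integrators of arbitrary order\\ and minimal bond dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Approximations of the propagator by matrix product operators are a standard tool for simulating quantum spin chains with long-range interactions. Their cost is governed by the bond dimension. Schemes of every order are available, but the smallest bond dimension compatible with a given order has not been determined. We solve this problem. For a Hamiltonian with $\chi$ interaction channels, let $\nu_0=1$, $\nu_1=1+\chi$ and $\nu_p=\chi\nu_{p-1}+\nu_{p-2}$. We first show that, for almost every such Hamiltonian, order $p$ cannot be reached with bond dimension less than $\nu_p$, even on a chain of qubits. We then give an explicit scheme of order $p$ and bond dimension $\nu_p$, based on orthogonal polynomials on simplices. For exponentially decaying interactions, we prove that its error per site is bounded independently of the length of the chain, and we reduce it to a translation invariant scheme of minimal bond dimension for each exceptional Hamiltonian. The scheme of order three is worked out as an example.
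\end{abstract}
\end{frontmatter}

%% ------------------------------------------------------------------
\section{Introduction}\label{sc1}

This paper deals with the approximation of the exponential $\ee^{\tau H_n}$, for a small complex step size $\tau$, where
\begin{equation}\label{eq1.1}
H_n=\sum_{j=1}^n D^{(j)}+\sum_{1\le i<j\le n}C^{(i)}A^{(i+1)}\cdots A^{(j-1)}B^{(j)}
\end{equation}
is the Hamiltonian of a chain with state space $(\CC^d)^{\otimes n}$. Here $D$ is a $d\times d$ matrix, while $C=(C_b)$, $A=(A_{ab})$ and $B=(B_a)$ are arrays of $d\times d$ matrices of the formats $1\times\chi$, $\chi\times\chi$ and $\chi\times1$. A superscript indicates the site on which a matrix acts. Translation invariant interactions of finite range and sums of exponentially decaying interactions are of this form, see \cite{CB08,PMCV10}. The choice $\tau=-{\rm i}h$ gives a time step for the Schr\"odinger equation, and $\tau=-h$ is used for ground states and thermal states. Since the dimension $d^n$ is huge, one approximates the exponential by a matrix product operator. The cost of applying such an operator is governed by its bond dimension. We refer to \cite{P19} for a survey.

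Zaletel, Mong, Karrasch, Moore and Pollmann \cite{Z15} introduced two first-order schemes, called $W^{\rm I}$ and $W^{\rm II}$, of bond dimension $1+\chi$. These schemes are size-extensive, which means that the error per site does not grow with $n$. Cluster expansions of higher order were studied in \cite{VVV21}. Van Damme, Haegeman, McCulloch and Vanderstraeten \cite{VD24} constructed size-extensive schemes of every order for \eqref{eq1.1}. They start from powers of $H_n$ and apply several compression rules, which leave $1+3\chi+\chi^2+\chi^3$ states at order three. Related encodings for time-dependent problems are developed in \cite{V}. Such procedures give upper bounds for the bond dimension, but they do not tell how far a compression can go. The estimates in \cite{MSVC15,KAA21} concern a different question, namely the growth of the bond dimension with the accuracy at a fixed value of $\tau$. To our knowledge, the least bond dimension for order $p$ has remained open.

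We show that, for almost every Hamiltonian \eqref{eq1.1}, the answer is
\begin{equation}\label{eq1.2}
\nu_p(\chi)=\sum_{m=0}^{p}\binom{m+\lfloor (p-m)/2\rfloor}{m}\chi^m .
\end{equation}
For $\chi=1$ and $p=1,2,\ldots$, these are the Fibonacci numbers $2,3,5,8,\ldots$ The lower bound holds for every $d\ge2$ and for arbitrary matrix product operators, which may depend on the site, on $\tau$ and on the Hamiltonian in any way. It is attained by a scheme whose entries are given by a single formula. We do not exclude that existing compression procedures reach \eqref{eq1.2} in particular cases. What we add is the closed form for all orders, the proof of optimality, and a norm estimate of the error with constants independent of $n$. Hamiltonians with special structure may need fewer states. For these, we identify the minimum among translation invariant schemes and show that it is attained with the same error estimate.

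The outline is the following. Section~\ref{sc2} introduces matrix product integrators, and Section~\ref{sc3} lists our assumptions. In Section~\ref{sc4}, we derive order conditions from an exact representation of the exponential and prove a convergence result. The order barrier and the optimal schemes are the subject of Section~\ref{sc5}. An example follows in Section~\ref{sc6}. Our main results are Theorems~\ref{th5.1}--\ref{th5.3}, together with the error bound of Theorem~\ref{th4.1}.

We always take $p\ge1$, $\chi\ge1$ and $d\ge2$. The letter $K$ stands for constants which do not depend on $n$ and $\tau$ and which may change from line to line.

%% ------------------------------------------------------------------
\section{Matrix product integrators}\label{sc2}

For two arrays $U$ and $V$ whose entries are square matrices, we put
\[
(U\bowtie V)_{\alpha\gamma}=\sum_\beta U_{\alpha\beta}\otimes V_{\beta\gamma}.
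\]
The $n$-fold product $U\bowtie\cdots\bowtie U$ is denoted by $U^{[n]}$, and $U^{[0]}$ is the identity with scalar entries. We regard arrays as block matrices and use the spectral norm. Then $\|U\bowtie V\|\le\|U\|\,\|V\|$.

A \emph{matrix product integrator} of bond dimension $\nu$ is a family of operators
\begin{equation}\label{eq2.1}
M_n(\tau)=\xi(\tau)^{\sf T}\,W(\tau)^{[n]}\,\eta(\tau),\qquad n\ge0,
\end{equation}
where $W(\tau)$ is a $\nu\times\nu$ array of $d\times d$ matrices and $\xi(\tau),\eta(\tau)\in\CC^\nu$. The indices of $W$ are called \emph{states}. The integrator has \emph{order} $p$ if
\begin{equation}\label{eq2.2}
M_n(\tau)=\ee^{\tau H_n}+\OO(\tau^{p+1})\qquad\text{for every fixed } n\ge0,
\end{equation}
where $H_0=0$. No smoothness in $\tau$ is required. For our lower bounds, it is enough that \eqref{eq2.2} holds along some sequence of nonzero $\tau$ tending to zero.

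The \emph{Schmidt rank} of an operator $M$ on $n+n'$ sites, with respect to the cut after site $n$, is the least $r$ such that $M=\sum_{i=1}^rP_i\otimes Q_i$, where $P_i$ acts on the first $n$ sites and $Q_i$ on the others. The Schmidt rank of \eqref{eq2.1} is at most $\nu$ for every cut. This remains true if a different array $W$ is used at each site.

The Hamiltonian itself is generated by an array. Indeed,
\begin{equation}\label{eq2.3}
\begin{bmatrix}I&C&D\\0&A&B\\0&0&I\end{bmatrix}^{[n]}
=\begin{bmatrix}I&L_n&H_n\\0&A^{[n]}&R_n\\0&0&I\end{bmatrix},
\end{equation}
which defines the row $L_n=(L_{n,a})$ and the column $R_n=(R_{n,a})$. From \eqref{eq2.3} we read off
\begin{subequations}\label{eq2.4}
\begin{align}
H_{n+n'}&=H_n\otimes I+I\otimes H_{n'}+\sum_{a=1}^\chi L_{n,a}\otimes R_{n',a},\label{eq2.4a}\\
L_{n+1,b}&=I\otimes C_b+\sum_{a=1}^\chi L_{n,a}\otimes A_{ab},\label{eq2.4b}
\end{align}
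\end{subequations}
with $L_0=0$, $H_1=D$ and $R_1=B$.

%% ------------------------------------------------------------------
\section{Analytical framework}\label{sc3}

We call a square array $U$ \emph{decaying} if $\|U^{[\ell]}\|<1$ for some $\ell\ge1$. By submultiplicativity, this is equivalent to $\|U^{[\ell]}\|\le K\kappa^\ell$ for all $\ell$, with some $0<\kappa<1$. The order conditions and the order barrier are algebraic statements. The following two assumptions are needed only for estimates that are uniform in $n$.

\medskip
{\em Assumption 1. The array $A$ is decaying.}

\medskip
{\em Assumption 2. The operators $H_n$ are Hermitian.}

\medskip
Assumption~1 covers interactions of finite range, where $A^{[\ell]}=0$ for large $\ell$, and sums of exponentials, where $A_{ab}=\delta_{ab}\lambda_aI$ with $|\lambda_a|<1$. Assumption~2 holds in particular if all the matrices $A_{ab}$, $B_a$, $C_b$, $D$ are Hermitian. In that case we speak of \emph{Hermitian data}.

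Condition \eqref{eq2.2} says nothing about the dependence of the error on $n$. We therefore single out a class of well-behaved schemes. An integrator is called \emph{regular} if $\xi=\eta=e_0$ is the unit vector of a distinguished state $0$, and if
\begin{equation}\label{eq3.1}
W=\begin{bmatrix}W_{00}&W_{0\bullet}\\W_{\bullet0}&\widehat W\end{bmatrix}
\end{equation}
is a polynomial in $\tau$ such that $W_{00}(0)=I$, $W_{\bullet0}(0)=0$ and $\widehat W(0)$ is decaying. The inequality $\|\widehat W(0)^{[\ell]}\|<1$ persists in a neighborhood of $\tau=0$. Hence, for a regular integrator, there exist $\tau_1>0$ and $0<\kappa<1$ with
\begin{equation}\label{eq3.2}
\|\widehat W(\tau)^{[\ell]}\|\le K\kappa^\ell,\qquad \ell\ge0,\quad|\tau|\le2\tau_1 .
\end{equation}

%% ------------------------------------------------------------------
\section{Exact representation, order conditions and convergence results}\label{sc4}

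In this section, we write the exponential as a matrix product operator with infinitely many states and determine which of them matter at order $p$. We then show that every regular integrator is size-extensive.

\subsection{An exact representation}\label{sc4.1}

The terms $L_{n,a}\otimes R_{n',a}$ in \eqref{eq2.4a} couple the two parts of the chain. As in \cite{Z15}, a state will record which of these terms have acted. In addition, it will describe the dependence on the times at which they acted. Let
\[
\Delta_m=\{\theta\in\mathbb{R}^m:\ 0\le\theta_1\le\cdots\le\theta_m\le1\}.
\]
We fix an orthonormal basis of the real polynomials in $L^2(\Delta_m)$ by applying the Gram--Schmidt process to the monomials, ordered by total degree. A state $\alpha$ consists of an integer $m_\alpha\ge0$, a sequence of labels $\mathbf a_\alpha\in\{1,\ldots,\chi\}^{m_\alpha}$ and a basis polynomial $\varphi_\alpha$ on $\Delta_{m_\alpha}$. The degree of $\varphi_\alpha$ is denoted by $k_\alpha$, so that $\varphi_\alpha$ is orthogonal to all polynomials of degree less than $k_\alpha$. The simplex $\Delta_0$ is a point of mass one. It carries a single state, called $0$, with $\varphi_0=1$.

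We consider words $X=X_1\cdots X_\ell$ of length $|X|=\ell\ge0$ in the symbols $A_{ab}$, $B_a$, $C_b$, $D$, and write $X$ also for the corresponding product of $d\times d$ matrices. The symbols $A_{ab}$ and $B_a$ are called \emph{incoming} with label $a$. The symbols $A_{ab}$ and $C_b$ are called \emph{outgoing} with label $b$. Let $\mathbf a^-(X)$ and $\mathbf a^+(X)$ be the sequences of incoming and outgoing labels, read from left to right. For $t\in\Delta_{|X|}$, let $t^-$ and $t^+$ be the subvectors of $t$ at the positions of the incoming and outgoing symbols, respectively. We set
\begin{equation}\label{eq4.1}
\gamma_{\alpha\beta}(X)=\int_{\Delta_{|X|}}\varphi_\alpha(t^-)\,\varphi_\beta(t^+)\dd t
\end{equation}
if $\mathbf a^-(X)=\mathbf a_\alpha$ and $\mathbf a^+(X)=\mathbf a_\beta$, and $\gamma_{\alpha\beta}(X)=0$ otherwise. Finally, we introduce the formal power series
\begin{equation}\label{eq4.2}
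E_{\alpha\beta}(\tau)=\sum_X\gamma_{\alpha\beta}(X)\,\tau^{|X|-m_\beta}X .
\end{equation}

\begin{lemma}\label{lm4.1}
If $\gamma_{\alpha\beta}(X)\ne0$, then the exponent in \eqref{eq4.2} is nonnegative and satisfies
\begin{subequations}\label{eq4.3}
\begin{align}
|X|-m_\beta&\ge k_\beta-k_\alpha,\label{eq4.3a}\\
|X|-m_\beta&\ge(m_\alpha+k_\alpha)-(m_\beta+k_\beta).\label{eq4.3b}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Exactly $|X|-m_\beta$ symbols of $X$ are not outgoing. We integrate $\varphi_\alpha(t^-)$ over the corresponding variables, one after the other. Each variable runs between its two neighbors among $0$, $1$ and the remaining variables. Every such integration yields a polynomial and raises the degree by at most one. The result is a polynomial in $t^+\in\Delta_{m_\beta}$ of degree at most $k_\alpha+|X|-m_\beta$. As it is not orthogonal to $\varphi_\beta$, we get \eqref{eq4.3a}. Interchanging the roles of incoming and outgoing symbols gives $k_\beta+|X|-m_\alpha\ge k_\alpha$, which is \eqref{eq4.3b}.
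\end{proof}

Consider a path of states $\alpha_0,\ldots,\alpha_j$ and the associated product $E_{\alpha_0\alpha_1}\otimes\cdots\otimes E_{\alpha_{j-1}\alpha_j}$. Summing \eqref{eq4.3} along the path shows that every term of this product has
\begin{equation}\label{eq4.4}
\text{exponent}\ \ge\ \max\big\{0,\ k_{\alpha_j}-k_{\alpha_0},\ (m_{\alpha_0}+k_{\alpha_0})-(m_{\alpha_j}+k_{\alpha_j})\big\}.
\end{equation}
In particular, only finitely many paths contribute to a given power of $\tau$ in a given entry of $E^{[n]}$. Thus $E^{[n]}$ is well defined.

\begin{lemma}\label{lm4.2}
For all $n\ge0$, we have $\ee^{\tau H_n}=(E^{[n]})_{00}$ as power series in $\tau$.
\end{lemma}

\begin{proof}
For $\mathbf a\in\{1,\ldots,\chi\}^m$ and $\theta\in\Delta_m$, let
\[
\Lambda_n(\mathbf a;\theta)=\ee^{\tau\theta_1H_n}L_{n,a_1}\,\ee^{\tau(\theta_2-\theta_1)H_n}\cdots L_{n,a_m}\,\ee^{\tau(1-\theta_m)H_n}.
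\]
For $m=0$, this is $\ee^{\tau H_n}$. Each Taylor coefficient with respect to $\tau$ is a polynomial in $\theta$. It therefore has a finite expansion in our basis, and
\begin{equation}\label{eq4.5}
\Lambda_n(\mathbf a;\theta)=\sum_{\alpha:\,\mathbf a_\alpha=\mathbf a}\varphi_\alpha(\theta)\Lambda_{n,\alpha},\qquad
\Lambda_{n,\alpha}=\int_{\Delta_{m_\alpha}}\varphi_\alpha(\theta)\Lambda_n(\mathbf a_\alpha;\theta)\dd\theta .
\end{equation}
By \eqref{eq2.4a}, the operator $H_{n+1}$ is the sum of $H_n\otimes I$ and the perturbation $I\otimes D+\sum_aL_{n,a}\otimes B_a$. In $\Lambda_{n+1}(\mathbf b;\theta)$, we expand every exponential with respect to this perturbation by iterating the variation-of-constants formula, and we insert \eqref{eq2.4b}. In each resulting term, the second tensor factor is a word $X$ with $\mathbf a^+(X)=\mathbf b$. Its outgoing symbols are placed at the times $\theta$. Each of the other symbols comes with a factor $\tau$ and with an integration over its time. The first tensor factor contains an operator $L_{n,a}$ at the time of each incoming symbol, and exponentials of $H_n$ in between. Hence
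\begin{equation}\label{eq4.6}
\Lambda_{n+1}(\mathbf b;\theta)=\sum_{X:\,\mathbf a^+(X)=\mathbf b}\tau^{|X|-m}\int_{t\in\Delta_{|X|},\ t^+=\theta}\Lambda_n\big(\mathbf a^-(X);t^-\big)\otimes X ,
\end{equation}
where $m$ is the length of $\mathbf b$ and the integral is taken over the $|X|-m$ free variables. We choose $\mathbf b=\mathbf a_\beta$, multiply by $\varphi_\beta(\theta)$, integrate over $\Delta_m$ and use \eqref{eq4.5}. This gives $\Lambda_{n+1,\beta}=\sum_\alpha\Lambda_{n,\alpha}\otimes E_{\alpha\beta}$. Since $\Lambda_{0,\alpha}=\delta_{0\alpha}$, we conclude that $\Lambda_{n,\beta}=(E^{[n]})_{0\beta}$. The case $\beta=0$ is the assertion.
\end{proof}

\subsection{Order conditions}\label{sc4.2}

Lemma~\ref{lm4.2} expresses the local error of any truncation of $E$ as a sum over the omitted terms. This leads to the following sufficient conditions.

\begin{lemma}\label{lm4.3}
Let the finite array $W$ be obtained from $E$ by omitting states, and by omitting terms in the sums \eqref{eq4.2}. Assume that
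\begin{itemize}
\item[(i)] every state $\alpha$ with $m_\alpha+2k_\alpha\le p$ is retained;
\item[(ii)] for retained states $\alpha,\beta$, every term with $|X|\le p-k_\alpha-k_\beta$ is retained.
\end{itemize}
Then the integrator $M_n=(W^{[n]})_{00}$ has order $p$.
\end{lemma}

\begin{proof}
We expand $(E^{[n]})_{00}$ into a sum over the paths from $0$ to $0$, with a word chosen at each step. By \eqref{eq4.4}, the part of a path from $0$ to $\alpha$ has exponent at least $k_\alpha$, and the part from $\beta$ to $0$ has exponent at least $m_\beta+k_\beta$. A path through an omitted state $\alpha$ thus has exponent at least $m_\alpha+2k_\alpha>p$. A path which uses an omitted word $X$ in a step between retained states $\alpha$ and $\beta$ has exponent at least
\[
k_\alpha+(|X|-m_\beta)+(m_\beta+k_\beta)>p .
\]
The remaining terms add up to $M_n$.
\end{proof}

\subsection{Stability and convergence results}\label{sc4.3}

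Our stability estimate is a bound for the generator of $M_n(\tau)$. Its proof adapts Dobrushin's inductive argument for polymer expansions \cite{D96} to operator-valued weights.

\begin{lemma}\label{lm4.4}
For a regular integrator, there exists $\tau_0>0$ such that $M_n(\tau)$ is invertible and
\begin{equation}\label{eq4.7}
\|M_n'(\tau)M_n(\tau)^{-1}\|\le Kn
\end{equation}
for all $n\ge1$ and all complex $\tau$ with $|\tau|\le\tau_0$.
\end{lemma}

\begin{proof}
Put $w_1=W_{00}-I$ and $w_\ell=W_{0\bullet}\bowtie\widehat W^{[\ell-2]}\bowtie W_{\bullet0}$ for $\ell\ge2$. Regularity, \eqref{eq3.2} and Cauchy's estimate give
\begin{equation}\label{eq4.8}
\|w_\ell(\tau)\|\le K|\tau|\kappa^\ell,\qquad\|w_\ell'(\tau)\|\le K\kappa^\ell,\qquad|\tau|\le\tau_1 .
\end{equation}
For a nonempty interval $J$ of consecutive sites, let $w(J)$ act as $w_{|J|}$ on $J$ and as the identity elsewhere. For $S\subset\{1,\ldots,n\}$, let $Z_S$ be the sum of the products $w(J_1)\cdots w(J_r)$ over all sets $\{J_1,\ldots,J_r\}$, $r\ge0$, of pairwise disjoint intervals contained in $S$. The factors in such a product commute. Cutting each path of states at its visits to $0$ shows that $M_n=Z_{\{1,\ldots,n\}}$.

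We fix $1<\rho<1/\kappa$. By \eqref{eq4.8}, there is $0<\tau_0\le\tau_1$ such that
\begin{equation}\label{eq4.9}
\sum_{\ell\ge1}\ell\,\|w_\ell(\tau)\|\,\rho^{\ell-1}\le1-\frac1\rho,\qquad|\tau|\le\tau_0 .
\end{equation}
We claim that, for these $\tau$, every $Z_S$ is invertible and
\begin{equation}\label{eq4.10}
\|Z_{S\setminus\{j\}}Z_S^{-1}\|\le\rho\qquad\text{for all } j\in S .
\end{equation}
We use induction on $|S|$, starting from $Z_\emptyset=I$. Sorting the terms of $Z_S$ according to the interval that contains $j$, if there is one, we obtain
\[
Z_SZ_{S\setminus\{j\}}^{-1}=I+\sum_{J:\ j\in J\subset S}w(J)\,Z_{S\setminus J}Z_{S\setminus\{j\}}^{-1}.
\]
The operator $Z_{S\setminus J}Z_{S\setminus\{j\}}^{-1}$ is a telescoping product of $|J|-1$ factors of the form \eqref{eq4.10} for smaller sets. Its norm is thus at most $\rho^{|J|-1}$. At most $\ell$ intervals of length $\ell$ contain $j$. By \eqref{eq4.9}, the sum has norm at most $1-1/\rho$, and the Neumann series proves the claim.

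Now let $S=\{1,\ldots,n\}$. The product rule gives $M_n'=\sum_Jw'(J)Z_{S\setminus J}$. Therefore
\[
\|M_n'M_n^{-1}\|\le\sum_J\|w'(J)\|\,\rho^{|J|}\le Kn\sum_{\ell\ge1}(\kappa\rho)^\ell,
\]
which is \eqref{eq4.7}.
\end{proof}

This bound turns the formal order \eqref{eq2.2} into an estimate that is uniform in the length of the chain.

\begin{theorem}\label{th4.1}
Let Assumption~2 hold, and consider a regular integrator of order $p$. Then there exist constants $K$ and $\tau_0>0$ such that
\begin{equation}\label{eq4.11}
\big\|M_n(\tau)^N-\ee^{N\tau H_n}\big\|\le\big\|\ee^{N\tau H_n}\big\|\Big(\ee^{KnN|\tau|^{p+1}}-1\Big)
\end{equation}
for all $n,N\ge1$ and all complex $\tau$ with $|\tau|\le\tau_0$. In particular, for $\tau=-{\rm i}h$ with $0<h\le\tau_0$ and $T=Nh$, the error is at most $2KnTh^p$ as long as $KnTh^p\le1$.
\end{theorem}

\begin{proof}
The function $G_n=M_n'M_n^{-1}$ is holomorphic for $|\tau|\le\tau_0$. Since $M_n$ is a polynomial, \eqref{eq2.2} implies $G_n(\tau)=H_n+\OO(\tau^p)$. In particular $G_n(0)=H_n$, so that $\|G_n(\tau)-H_n\|\le Kn$ by Lemma~\ref{lm4.4}. The Schwarz lemma improves this to
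\[
\|G_n(\tau)-H_n\|\le Kn\,|\tau/\tau_0|^p .
\]
The function $Y(s)=M_n(s\tau)$ solves $Y'=\tau G_n(s\tau)Y$ with $Y(0)=I$. We expand $Y(1)$ with respect to the perturbation $G_n-H_n$. Assumption~2 gives $\|\ee^{s\tau H_n}\|=\|\ee^{\tau H_n}\|^s$ for $s\ge0$, and hence
\[
\|M_n(\tau)-\ee^{\tau H_n}\|\le\|\ee^{\tau H_n}\|\sum_{j\ge1}\frac{(Kn|\tau|^{p+1})^j}{j!}.
\]
This is \eqref{eq4.11} for $N=1$. The general case follows from the inequality $\|M^N-U^N\|\le(\|U\|+\|M-U\|)^N-\|U\|^N$.
\end{proof}

%% ------------------------------------------------------------------
\section{Construction of integrators of minimal bond dimension}\label{sc5}

The polynomials of degree at most $k$ in $m$ variables form a space of dimension $\binom{m+k}{m}$. Condition (i) of Lemma~\ref{lm4.3} therefore asks for exactly $\nu_p(\chi)$ states, see \eqref{eq1.2}. Their generating function is
\[
\sum_{p\ge0}\nu_p(\chi)z^p=\frac1{1-z}\sum_{m\ge0}\Big(\frac{\chi z}{1-z^2}\Big)^m=\frac{1+z}{1-\chi z-z^2},
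\]
which gives the recurrence relation
\begin{equation}\label{eq5.1}
\nu_0=1,\qquad\nu_1=1+\chi,\qquad\nu_p=\chi\nu_{p-1}+\nu_{p-2}.
\end{equation}
We will see that, in general, no approximation of any kind can do with fewer states.

\subsection{An order barrier}\label{sc5.1}

We call a list of operators \emph{$p$-independent} if the words of length at most $p$ in these operators, including the empty word, are linearly independent. The barrier rests on two lemmas.

\begin{lemma}\label{lm5.1}
Assume that both lists
\begin{equation}\label{eq5.2}
(H_n,L_{n,1},\ldots,L_{n,\chi})\qquad\text{and}\qquad(H_{n'},R_{n',1},\ldots,R_{n',\chi})
\end{equation}
are $p$-independent. Then there exist $c>0$ and $\tau_*>0$ such that
\begin{equation}\label{eq5.3}
\|M-\ee^{\tau H_{n+n'}}\|\ge c\,|\tau|^p,\qquad|\tau|\le\tau_*,
\end{equation}
for every operator $M$ whose Schmidt rank for the cut after site $n$ is less than $\nu_p(\chi)$.
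\end{lemma}

\begin{proof}
Consider the pairs $i=(\mathbf a,\mathbf k)$ with $\mathbf a\in\{1,\ldots,\chi\}^m$, $\mathbf k\in\mathbb N_0^m$ and $m+2|\mathbf k|\le p$, where $|\mathbf k|=k_1+\cdots+k_m$. There are $\nu_p(\chi)$ of them. With $i$ we associate the two words
\[
H_n^{k_1}L_{n,a_1}\cdots H_n^{k_m}L_{n,a_m},\qquad H_{n'}^{k_1}R_{n',a_1}\cdots H_{n'}^{k_m}R_{n',a_m}.
\]
By assumption, there is a linear functional $f_i$ which equals one on the first word and vanishes on all other words of length at most $p$ in the first list. We choose $g_i$ in the same way for the second word. The matrix $\Phi(M)=\big((f_i\otimes g_j)(M)\big)_{i,j}$ depends linearly on $M$, and its rank does not exceed the Schmidt rank of $M$.

We apply $\Phi$ to the Taylor polynomial $T_p=\sum_{q=0}^p\tau^qH_{n+n'}^q/q!$ and insert \eqref{eq2.4a}. Every term is a tensor product of two words of length at most $p$ with the same sequence of labels. The entry for $i=(\mathbf a,\mathbf k)$ and $j=(\mathbf b,\mathbf l)$ thus vanishes unless $\mathbf a=\mathbf b$. In that case, the required pair of words occurs only for $q=m+|\mathbf k|+|\mathbf l|$, which is at most $p$. It occurs $\prod_r\binom{k_r+l_r}{k_r}$ times, since the factors $H_n\otimes I$ and $I\otimes H_{n'}$ in front of the $r$th coupling term can be interleaved arbitrarily. The entry is therefore $\tau^q\Gamma_{ij}$, where, by Dirichlet's integral,
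\[
\Gamma_{ij}=\frac1{q!}\prod_{r=1}^m\binom{k_r+l_r}{k_r}
=\int_{\substack{s_1,\ldots,s_m\ge0\\s_1+\cdots+s_m\le1}}\ \prod_{r=1}^m\frac{s_r^{k_r}}{k_r!}\ \prod_{r=1}^m\frac{s_r^{l_r}}{l_r!}\dd s .
\]
We put $\Gamma_{ij}=0$ for $\mathbf a\ne\mathbf b$. Then $\Gamma$ is block diagonal, and its blocks are Gram matrices of distinct monomials. Hence $\Gamma$ is positive definite. For any fixed choice of $\tau^{1/2}$, we have
\[
\Phi(T_p)=\Theta\,\Gamma\,\Theta,\qquad\Theta={\rm diag}\big(\tau^{m/2+|\mathbf k|}\big).
\]
For $|\tau|\le1$, the diagonal entries of $\Theta$ have modulus at least $|\tau|^{p/2}$. The smallest singular value of $\Phi(T_p)$ is thus at least $\lambda_{\min}(\Gamma)|\tau|^p$. As $\Phi(M)$ is singular, we get $\|\Phi(M-T_p)\|\ge\lambda_{\min}(\Gamma)|\tau|^p$. The map $\Phi$ does not depend on $\tau$, and $T_p=\ee^{\tau H_{n+n'}}+\OO(\tau^{p+1})$. This proves \eqref{eq5.3}.
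\end{proof}

The next lemma verifies the independence for special, non-Hermitian data. Part (i) uses a discrete version of the creation operators on the monotone Fock space \cite{M97}.

\begin{lemma}\label{lm5.2}
There exist data $A,B,C,D$ for which the first list in \eqref{eq5.2} is $p$-independent, in each of the following two situations:
\begin{itemize}
\item[(i)] $d\ge2$ and $n\ge p(\chi+1)$;
\item[(ii)] $d\ge(\chi+1)^{p+1}$ and $n\ge1$, with the additional requirement $A=0$.
\end{itemize}
The same holds for the second list, with $n'$ in place of $n$.
\end{lemma}

\begin{proof}
Reversing the order of the sites, replacing $A_{ab}$ by $A_{ba}$ and interchanging $B$ and $C$ transforms one list into the other. It is thus sufficient to treat the first one.

\emph{Case} (i). Let $|0\rangle$ and $|1\rangle$ be orthonormal vectors in $\CC^d$, and put $\sigma=|1\rangle\langle0|$ and $P=|0\rangle\langle0|$. Let $\lambda_0=1,\lambda_1,\ldots,\lambda_\chi$ be distinct nonzero numbers. We choose
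\[
A_{ab}=\delta_{ab}\lambda_aP,\qquad B_a=0,\qquad C_b=D=\sigma,
\]
so that
\[
H_n=\sum_{j=1}^n\sigma^{(j)},\qquad L_{n,a}=\sum_{j=1}^n\lambda_a^{n-j}\sigma^{(j)}P^{(j+1)}\cdots P^{(n)} .
\]
We call a site occupied if it carries $|1\rangle$. The operator $H_n$ occupies an arbitrary vacant site. The operator $L_{n,a}$ occupies, with weight $\lambda_a^{n-j}$, a site $j$ to the right of all occupied sites.

We encode $H_n$ by the letter $0$ and $L_{n,a}$ by the letter $a$. For $u\in\{0,\ldots,\chi\}^m$ with $m\le p$, let $\psi_u$ be the result of applying the operators $u_1,\ldots,u_m$ to $|0\rangle^{\otimes n}$, with $u_1$ acting first. It suffices to show that these vectors are linearly independent. As $\psi_u$ has exactly $m$ occupied sites, we may fix $m$. The coefficient in $\psi_u$ of the configuration with occupied sites $j_1<\cdots<j_m$ is
\begin{equation}\label{eq5.4}
\sum_{v\in\{0,\ldots,\chi\}^m}N(u,v)\prod_{r=1}^m\lambda_{v_r}^{\,n-j_r}.
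\end{equation}
Here $N(u,v)$ counts the ways of building the sequence $v$ by inserting $u_1,\ldots,u_m$ one after the other, where a zero may be inserted anywhere and any other letter only at the right end.

Appending every letter gives $N(u,u)\ge1$. Inserting a zero before the end, instead of appending it, never gives a lexicographically larger sequence. By induction on $m$, we conclude that $N(u,v)\ne0$ implies $v\le u$ in the lexicographic order. The matrix $(N(u,v))$ is thus triangular and invertible. Next, we choose $m$ disjoint blocks of $\chi+1$ consecutive sites and let $j_r$ run through the $r$th block from the left. The products in \eqref{eq5.4}, indexed by $v$ and $(j_1,\ldots,j_m)$, then form a Kronecker product of scaled Vandermonde matrices, which is invertible as well. Hence the $\psi_u$ are linearly independent.

\emph{Case} (ii). There are at most $(\chi+1)^{p+1}$ sequences $u$ of length at most $p$ in the letters $0,\ldots,\chi$. We assign distinct unit vectors $|u\rangle$ of the standard basis of $\CC^d$ to them. Let $A=0$ and $B=0$. Put $D|u\rangle=|0u\rangle$ and $C_b|u\rangle=|bu\rangle$ if $u$ has length less than $p$, and let these matrices annihilate all other basis vectors. Then $H_n=\sum_jD^{(j)}$ and $L_{n,b}=C_b^{(n)}$. We apply a word of length at most $p$ in these operators to $|\emptyset\rangle^{\otimes n}$ and project the first $n-1$ sites onto $|\emptyset\rangle$. What remains on site $n$ is the basis vector which spells the word. This proves the independence.
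\end{proof}

Combining the two lemmas gives the barrier. The expression ``almost all'' refers to Lebesgue measure on the real vector space of Hermitian data.

\begin{theorem}\label{th5.1}
Let $d\ge2$ and $\chi\ge1$. For almost all Hermitian data $A,B,C,D$, the conclusion of Lemma~\ref{lm5.1} holds for every $p\ge1$ and all $n,n'\ge p(\chi+1)$. In particular, for these data, every matrix product integrator of order $p$ has bond dimension at least $\nu_p(\chi)$.

If $p$ is given and $d\ge(\chi+1)^{p+1}$, the same conclusions hold for all $n,n'\ge1$ and almost all Hermitian data with $A=0$, that is, for nearest-neighbor interactions.
\end{theorem}

\begin{proof}
We fix $p$, $n$ and $n'$. For each list in \eqref{eq5.2}, we form the matrix whose columns contain the entries of the words of length at most $p$. By Lemma~\ref{lm5.2}, this matrix has a minor, involving all columns, which is a nonzero polynomial in the entries of $A,B,C,D$. The product of the two minors is again a nonzero polynomial. A real basis of the Hermitian matrices is a complex basis of $\CC^{d\times d}$. In the corresponding coordinates, the Hermitian data are the real points, and the real zeros of a nonzero polynomial form a null set. Outside of this set, Lemma~\ref{lm5.1} applies. Taking the countable union over $p$, $n$ and $n'$ proves the first assertion. The second one follows in the same way from part (ii) of Lemma~\ref{lm5.2}, with $A=0$ kept fixed.
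\end{proof}

Hermitian data with $\|A\|<1$ form a nonempty open set on which Assumptions~1 and~2 hold. The barrier is therefore attained within our framework. It also applies to compositions and linear combinations of schemes, since only the Schmidt rank of the final operator enters.

\subsection{An integrator that attains the barrier}\label{sc5.2}

We now retain exactly what Lemma~\ref{lm4.3} requires. The resulting scheme will be called $\mathtt{expMPO}p$. It is given by $M_n=(W^{[n]})_{00}$ with
\begin{equation}\label{eq5.5}
W_{\alpha\beta}(\tau)=\sum_{|X|\le p-k_\alpha-k_\beta}\gamma_{\alpha\beta}(X)\,\tau^{|X|-m_\beta}X,
\end{equation}
where $\alpha$ and $\beta$ run through the states with $m+2k\le p$. The coefficients \eqref{eq4.1} are integrals of polynomials and do not depend on the matrices $A,B,C,D$.

\begin{theorem}\label{th5.2}
For every Hamiltonian \eqref{eq1.1}, the integrator $\mathtt{expMPO}p$ has order $p$ and bond dimension $\nu_p(\chi)$. Under Assumption~1 it is regular. Under Assumptions~1 and~2, it thus satisfies the error bound \eqref{eq4.11}.
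\end{theorem}

\begin{proof}
The order follows from Lemma~\ref{lm4.3}, and the states were counted above. It remains to check regularity. At $\tau=0$, only words with $|X|=m_\beta$ contribute to \eqref{eq5.5}. This forces $m_\alpha\le m_\beta$. Hence $W_{00}(0)=I$, $W_{\bullet0}(0)=0$, and $\widehat W(0)$ is block upper triangular with respect to $m=1,\ldots,p$.

Let $m_\alpha=m_\beta=m$, $\mathbf a_\alpha=\mathbf a$ and $\mathbf a_\beta=\mathbf b$. The only word that can contribute is $A_{a_1b_1}\cdots A_{a_mb_m}$. Its coefficient is one if $\varphi_\alpha=\varphi_\beta$, and zero otherwise. In the first case the word does appear in \eqref{eq5.5}, because $m+2k_\alpha\le p$. The nonzero entries of the $\ell$-fold product of the $m$th diagonal block are therefore of the form
\[
(A^{[\ell]})_{a_1b_1}\cdots(A^{[\ell]})_{a_mb_m}.
\]
By Assumption~1, they are bounded by $K\kappa^\ell$ with some $0<\kappa<1$. Each block of $\widehat W(0)^{[\ell]}$ is a sum of $\OO(\ell^{p-1})$ products of blocks, each of which contains at most $p-1$ off-diagonal factors. Consequently $\|\widehat W(0)^{[\ell]}\|\le K\ell^{p-1}\kappa^\ell$, and $\widehat W(0)$ is decaying.
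\end{proof}

\subsection{The minimum for an individual Hamiltonian}\label{sc5.3}

Data with special structure can belong to the null set of Theorem~\ref{th5.1}. We show that $\mathtt{expMPO}p$ can then be reduced to a smallest possible integrator without losing regularity. The argument follows the minimal realization theory of weighted automata \cite{S61,F74}, carried out over a local ring. For the compression of the array \eqref{eq2.3} of the Hamiltonian itself by related methods, see \cite{PCZ20}.

Let $\mathcal R$ be the ring of rational functions of $\tau$ without a pole at zero. It is a principal ideal domain in which every nonzero element is a unit times a power of $\tau$. Selecting the same entry in each $d\times d$ block of \eqref{eq5.5} gives $d^2$ matrices $W^{1},\ldots,W^{d^2}$ over $\mathcal R$. For a sequence $u=(u_1,\ldots,u_n)$, $n\ge0$, we write $W^u=W^{u_1}\cdots W^{u_n}$. The entries of $M_n$ are then the functions $e_0^{\sf T}W^ue_0$.

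Let $\mathcal X$ be the $\mathcal R$-module spanned by all rows $e_0^{\sf T}W^u$, and $\mathcal Y$ the one spanned by all columns $W^ue_0$. They contain $x_0=e_0^{\sf T}$ and $y_0=e_0$, respectively. Therefore
\[
\mathcal X=\mathcal Rx_0\oplus\widehat{\mathcal X},\qquad\mathcal Y=\mathcal Ry_0\oplus\widehat{\mathcal Y},
\]
where $\widehat{\mathcal X}$ and $\widehat{\mathcal Y}$ consist of the elements whose component at the state $0$ vanishes. These modules are free and of finite rank. By the Smith normal form, they have bases $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$ for which the rectangular matrix $(x_iy_j)$ is diagonal, with diagonal entries that are zero or powers $\tau^{\epsilon_i}$. We put $\epsilon_0=0$ and number the bases such that the diagonal entries $\tau^{\epsilon_i}$ with $\epsilon_i\le p$ are exactly those with $0\le i<\mu$. This defines an integer $\mu\le\nu_p(\chi)$, and we have
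\begin{equation}\label{eq5.6}
x_iy=\OO(\tau^{p+1})\qquad\text{for all } i\ge\mu \text{ and } y\in\mathcal Y .
\end{equation}

\begin{theorem}\label{th5.3}
For every Hamiltonian \eqref{eq1.1}, the least bond dimension of an integrator \eqref{eq2.1} of order $p$ equals $\mu$. Under Assumption~1, this minimum is attained by a regular integrator.
\end{theorem}

\begin{proof}
\emph{Lower bound.} The vectors $x_i$ and $y_i$ with $i<\mu$ are combinations of finitely many generators. Hence there are a finite set $\mathcal U$ of sequences and matrices $P,Q$ over $\mathcal R$ such that
\begin{equation}\label{eq5.7}
P\,\big(e_0^{\sf T}W^uW^ve_0\big)_{u,v\in\mathcal U}\,Q={\rm diag}\big(\tau^{\epsilon_0},\ldots,\tau^{\epsilon_{\mu-1}}\big).
\end{equation}
Let $\xi,\widetilde W,\eta$ define any integrator of order $p$ and bond dimension $\nu$. The matrix $(\xi^{\sf T}\widetilde W^u\widetilde W^v\eta)_{u,v\in\mathcal U}$ has rank at most $\nu$. By \eqref{eq2.2}, it differs from the middle factor in \eqref{eq5.7} by $\OO(\tau^{p+1})$. For small $\tau\ne0$, the right-hand side of \eqref{eq5.7} stays invertible under a perturbation of this size. This shows $\nu\ge\mu$.

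\emph{Construction.} Let $\Xi$ be the matrix with rows $x_0,x_1,\ldots$ The module $\mathcal X$ is invariant under right multiplication by each $W^s$. Thus $\Xi W=V\Xi$ for an array $V$ of $d\times d$ matrices over $\mathcal R$. Since $x_ie_0=\delta_{i0}$, we get
\begin{equation}\label{eq5.8}
(V^u)_{i0}=x_iW^ue_0 .
\end{equation}
For $i=0$, this says that $(V^{[n]})_{00}=M_n$. For $i\ge\mu$, the right-hand side is $\OO(\tau^{p+1})$ by \eqref{eq5.6}. We group the paths in $(V^{[n]})_{00}$ according to their first visit to a state $i\ge\mu$. Those which make such a visit then contribute $\OO(\tau^{p+1})$ in total. Hence the leading $\mu\times\mu$ part $V_*$ of $V$ defines an integrator of order $p$. So does its Taylor polynomial of degree $p$.

\emph{Regularity.} Let Assumption~1 hold. From \eqref{eq5.8} and the regularity of $W$, we obtain $V_{00}(0)=I$ and $V_{i0}(0)=0$ for $i\ge1$. We have $\Xi={\rm diag}(1,\widehat\Xi)$, so that $\widehat\Xi\,\widehat W=\widehat V\,\widehat\Xi$ in the notation of \eqref{eq3.1}. The rows of $\widehat\Xi$ are linearly independent. It therefore has a rational right inverse $\widehat\Xi^+$, and
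\[
\widehat V^{[\ell]}=\widehat\Xi\,\widehat W^{[\ell]}\,\widehat\Xi^+ .
\]
We choose $0<r\le\tau_1$ such that $V$ and $\Xi$ have no pole in $|\tau|\le r$, and $\widehat\Xi^+$ has no pole on $|\tau|=r$. On this circle, \eqref{eq3.2} gives $\|\widehat V^{[\ell]}\|\le K\kappa^\ell$ with $K$ independent of $\ell$. By the maximum principle, the same bound holds at $\tau=0$. Thus $\widehat V(0)$ is decaying. Finally, for $j<\mu\le i$, we infer from \eqref{eq5.6} that
\[
\tau^{\epsilon_j}V_{ij}=x_iWy_j=\OO(\tau^{p+1}),
\]
and hence $V_{ij}(0)=0$. The array $\widehat V(0)$ is therefore block upper triangular, and $\widehat V_*(0)^{[\ell]}$ is a diagonal block of $\widehat V(0)^{[\ell]}$. Consequently $\widehat V_*(0)$ is decaying, and the Taylor polynomial of $V_*$ gives a regular integrator.
\end{proof}

In view of Theorem~\ref{th4.1}, size-extensivity thus never requires additional states. Theorem~\ref{th5.1} says that $\mu=\nu_p(\chi)$ for almost all data. For special classes, such as nearest-neighbor interactions with a fixed small $d$, we do not have a closed formula for $\mu$.

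%% ------------------------------------------------------------------
\section{An example}\label{sc6}

The first values of $\nu_p(\chi)$ are displayed in Table~\ref{tb1}. For $p=1$, the states are those of \cite{Z15}. Keeping all terms of \eqref{eq4.2} for these states gives the scheme $W^{\rm II}$, up to a diagonal rescaling. For $p\le2$, only constant polynomials $\varphi_\alpha$ occur.

\begin{table}[ht!]
\begin{center}
\caption{The minimal bond dimension $\nu_p(\chi)$ for order $p$ and almost all Hamiltonians \eqref{eq1.1}.}\label{tb1}
\vspace{2mm}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|c|}
\hline
$p$&$\nu_p(\chi)$&$\chi=1$&$\chi=2$&$\chi=3$\\
\hline
1&$1+\chi$&2&3&4\\
2&$1+\chi+\chi^2$&3&7&13\\
3&$1+2\chi+\chi^2+\chi^3$&5&17&43\\
4&$1+2\chi+3\chi^2+\chi^3+\chi^4$&8&41&142\\
5&$1+3\chi+3\chi^2+4\chi^3+\chi^4+\chi^5$&13&99&469\\
6&$1+3\chi+6\chi^2+4\chi^3+5\chi^4+\chi^5+\chi^6$&21&239&1549\\
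\hline
\end{tabular}
\end{center}
\end{table}

We write out $\mathtt{expMPO3}$ for $\chi=1$. This case includes the Ising chain in an external field with nearest-neighbor or exponentially decaying coupling. There are four states $m=0,1,2,3$ with the constant polynomials $\sqrt{m!}$, and a fifth state $*$ with $m_*=1$ and the Legendre polynomial $\varphi_*(\theta)=\sqrt3\,(2\theta-1)$. Let $\{X\}$ denote the sum over all distinct rearrangements of a word $X$. For the first four states, \eqref{eq5.5} reads
\[
W_{mm'}=\sqrt{m!\,m'!}\ \sum_{i,j}\frac{\tau^{m-i+j}}{(m+m'-i+j)!}\,\big\{A^iB^{m-i}C^{m'-i}D^j\big\},
\]
where the sum runs over $0\le i\le\min(m,m')$ and $j\ge0$ with $m+m'-i+j\le3$. The remaining entries are
\begin{align*}
W_{0*}&=\tfrac{\tau}{\sqrt{12}}\,[D,C],&
W_{*0}&=\tfrac{\tau^2}{\sqrt{12}}\,[D,B],\\
W_{1*}&=\tfrac{\tau}{\sqrt{12}}\,\big([D,A]+[B,C]\big),&
W_{*1}&=\tfrac{\tau}{\sqrt{12}}\,\big([D,A]+[C,B]\big),\\
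W_{2*}&=\tfrac{\tau}{\sqrt6}\,[B,A],&
W_{*2}&=\tfrac{1}{\sqrt6}\,[C,A],
\end{align*}
together with $W_{3*}=W_{*3}=0$ and $W_{**}=A$.

The role of the fifth state is already visible on two sites, where $H_2=D\otimes I+I\otimes D+C\otimes B$. Consider the terms of $\ee^{\tau H_2}$ in which each of the three summands occurs once. They add up to
\[
\tfrac{\tau^3}{6}\big(2\,DC\otimes DB+DC\otimes BD+CD\otimes DB+2\,CD\otimes BD\big),
\]
which equals
\[
\tfrac{\tau^3}{4}\,\{CD\}\otimes\{BD\}+\tfrac{\tau^3}{12}\,[D,C]\otimes[D,B].
\]
The first summand is contained in $W_{01}\otimes W_{10}$, and the second one is $W_{0*}\otimes W_{*0}$. By Theorem~\ref{th5.1}, no integrator with four states has order three for almost any Hermitian data with $\chi=1$.

%% ------------------------------------------------------------------
\end{document}
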